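\documentclass[10pt]{article}
\usepackage[totalwidth=450pt,totalheight=640pt]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\tp}{\operatorname{top}}
\newcommand{\OPT}{\mathrm{OPT}}

\begin{document}

\title{Finding Optimal $k$-Branchings in Fixed-Parameter Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A $k$-branching is a polytree that becomes a branching after the deletion of at most $k$ arcs. Gaspers, Koivisto, Liedloff, Ordyniak, and Szeider showed that a $k$-branching of maximum score on $n$ nodes can be found in $O(n^{3k+4})$ time. They left open whether the problem is fixed-parameter tractable, even for in-degree two. We remove $k$ from the exponent of $n$, without restricting the in-degrees, the potential parent sets, or the shape of the polytree. For integer scores of magnitude at most $W$ we give a randomized algorithm whose running time is $2^kW$ times a polynomial in the input size. It yields a fixed-parameter approximation scheme for unbounded scores. For arbitrary real scores we give a deterministic exact algorithm that takes $9^k$ times a polynomial number of steps on a real RAM, where arithmetic has unit cost. The algorithms rest on a formula that expresses a generating polynomial of all $k$-branchings through a single $n\times n$ determinant. In contrast, we show that the problem becomes NP-hard if one node may be deleted in place of the $k$ arcs.
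\end{abstract}

\section{Introduction}

Score-based learning of a probabilistic network asks for a directed acyclic graph that maximizes a sum of local scores, one for each node and its set of parents. Over \emph{branchings}, where no node has two parents, the problem is solvable in polynomial time \citep{CL65,Edm67}. Once two parents are permitted it is NP-hard, both over all acyclic graphs \citep{Chi96} and over \emph{polytrees}, the orientations of forests \citep{Das99}.

\citet{GKLOS12} interpolated between branchings and polytrees by means of \emph{$k$-branchings}, the polytrees that are at most $k$ arc deletions away from a branching. Their main theorem finds an optimal $k$-branching in $O(n^{3k+4})$ time, by solving a matroid intersection problem for each of $O(n^{3k})$ guessed arc sets. They obtained fixed-parameter tractability under two additional conditions: the guessed arcs form an in-tree, and each node has a bounded number of potential parent sets. They asked whether the problem is fixed-parameter tractable without these conditions, at least for in-degree two.

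\citet{SMS13} gave an algorithm for polytrees with few roots, again with the parameter in the exponent of $n$. Later work has addressed other parameters. Up to polynomial factors, \citet{GKM21} find an optimal polytree in time $3^n$, and in time $2^{\omega\delta p}$ if only $\delta$ nodes can have parents and parent sets have size at most $p$; here $\omega$ is the exponent of matrix multiplication. \citet{HSS26} achieve $(2+\varepsilon)^n$ for bounded in-degree. To our knowledge, the exponent of $n$ in all previous bounds for the unrestricted $k$-branching problem grows linearly with $k$.

\paragraph{Fixed-parameter tractability}
Our main result (Theorem~\ref{thm:main}) is a randomized algorithm that finds an optimal $k$-branching in time
\[
  \tilde O\big(2^k\,W\,(mn+n^4)\big).
\]
Here $m$ is the number of potential parent sets, the scores are integers, and $W$ is the largest amount by which a parent set outscores the empty set. The notation $\tilde O$ hides factors polynomial in $k$ and $\log(mW)$. For in-degree two the bound is $\tilde O(2^kWn^4)$. For polynomially bounded integer scores, taking $k=n$ or $k=\delta(p-1)$ also lowers the exponential factors quoted above to $2^n$ and $2^{\delta(p-1)}$.

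The algorithm works in an exterior algebra. Such algebras are known to give generating functions of hyperforests \citep{Abd04,CSS07}, and they are a standard tool for detecting structures of small size \citep{BDH18,EKW24}. A $k$-branching is not small, however, and its natural encoding needs $n$ generators and thus dimension $2^n$. We eliminate these generators by solving a system of nonlinear equations in an algebra of dimension $2^k$ and taking the Jacobian determinant at the solution. This step is an exterior analogue of Lagrange--Good inversion \citep{Goo60}.

\paragraph{Arbitrary scores}
Rounding turns the main result into an approximation scheme (Corollary~\ref{cor:approx}). Our determinant formula also gives a deterministic exact algorithm for arbitrary real scores that performs $9^km^{O(1)}$ arithmetic operations and comparisons (Theorem~\ref{thm:real}). That algorithm multiplies exponentially long numbers, so the bound is not a bound on bit operations. Whether exact optimization with binary scores is fixed-parameter tractable on a Turing machine remains open. For that setting we only lower the exponent from $3k+4$ to $2k+4$ (Theorem~\ref{thm:xp}).

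\paragraph{Hardness}
A base smaller than $2$ in the main result would give the same base for Set Cover with sets of bounded size (Theorem~\ref{thm:cover}). Moreover, arcs cannot be replaced by nodes in the parameter. \citet{GKLOS12} proved the node-deletion problem W[1]-hard and asked whether it is polynomial for each fixed number of nodes. We show that it is NP-hard for one node (Theorem~\ref{thm:node}).

\section{The $k$-branching problem}

Let $N=\{1,\dots,n\}$ be the node set. We identify a directed graph on $N$ with its arc set $A$ and write $A_v$ for the set of parents of $v$. A node without parents is a \emph{source}. The graph is a \emph{polytree} if it has no undirected cycle, where two opposite arcs count as a cycle. Its \emph{excess} is
\[
  \ex(A)=\sum_{v\in N}\max\{|A_v|-1,\,0\}.
\]
Thus the $k$-branchings are the polytrees of excess at most $k$. Any graph $A$ with $s$ sources satisfies
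\begin{equation}\label{eq:count}
  |A|=n-s+\ex(A).
\end{equation}

An instance consists of $k$ and a list $\cP$ of $m$ \emph{entries} $(v,P)$, where $P\subseteq N\setminus\{v\}$, each with a score $f_v(P)$. As usual, the empty parent set is listed for every node, so $m\ge n$. The \emph{$k$-branching problem} is to maximize $\sum_v f_v(A_v)$ over the $k$-branchings $A$ with $(v,A_v)\in\cP$ for all $v$. Unless stated otherwise, we consider only graphs whose parent sets are listed.

It is equivalent to maximize the \emph{gain} $w(A)=\sum_v w_v(A_v)$, where $w_v(P)=f_v(P)-f_v(\emptyset)$. We denote the maximum gain by $\OPT$. Entries with $|P|>k+1$ cannot be used, and we discard them. Since deleting arcs from a $k$-branching leaves a $k$-branching, we also discard the entries with $P\ne\emptyset$ and $w_v(P)\le0$. We may assume that $1\le k\le n$ and that some nonempty parent set remains. Let $W$ be the largest gain of an entry. Each entry by itself defines a $k$-branching, so $W\le\OPT\le nW$.

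We will use the matroid intersection step of \citet{GKLOS12} in the following form.

\begin{lemma}\label{lem:complete}
Let $S$ be a polytree and let $C$ be a set of weighted arcs disjoint from $S$. In $O(n^4)$ time one can find a heaviest set $B\subseteq C$ such that $S\cup B$ is a polytree and no two arcs of $B$ have the same head.
\end{lemma}
\begin{proof}
The two conditions define a graphic matroid (with $S$ contracted) and a partition matroid on $C$. The algorithm of \citet{BCG86} finds a heaviest common independent set in $O(|C|r(r+c+\log|C|))$ time, where $r$ bounds the ranks and $c$ the time to find a circuit. Here $|C|\le n^2$ and $r,c=O(n)$.
\end{proof}

\section{A fixed-parameter algorithm for the $k$-branching problem}\label{sec:main}

We will define a polynomial whose monomials correspond to the $k$-branchings, show how to evaluate it quickly, and read off the optimum from a degree. We work over a field $\F$ with at least $n(k+1)$ elements. The algorithm of this section uses characteristic two, and Section~\ref{sec:real} uses the rationals. Put $d=k$ if $\F$ has characteristic two, and $d=2k$ otherwise.

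Let $E$ be the exterior algebra over $\F$ with generators $\theta_1,\dots,\theta_d,\xi_1,\dots,\xi_n$. Its defining relations are $g^2=0$ and $gh=-hg$ for all generators $g,h$, and the square-free monomials form a basis. Let $R$ be the subalgebra generated by $\theta_1,\dots,\theta_d$. It has dimension $2^d$. The elements of $R$ with zero constant term form an ideal $I$, and $I^{d+1}=0$. Every $g\in E$ has a unique expansion
\[
  g=\sum_{U\subseteq N}r_U\,\xi_U\qquad(r_U\in R),
\]
where $\xi_U=\prod_{u\in U}\xi_u$. Products over sets of nodes are always taken in increasing order. We write $\tp(g)=r_N$.

Two definitions let us treat all fields together.
\begin{itemize}
\item In characteristic two, an element of $E$ is \emph{admissible} if its constant term is zero, and $R_0=R$.
\item Otherwise, an element is \emph{admissible} if all its monomials have odd degree, and $R_0$ is the span of the monomials of $R$ of even degree.
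\end{itemize}
In the first case $E$ is commutative. In the second, monomials of odd degree anticommute and those of even degree are central. So in both cases $R_0$ is a subring that commutes with all of $E$, and the admissible elements form a vector space in which $g^2=0$ and $gh=-hg$. It follows that substituting admissible elements $\zeta_1,\dots,\zeta_n$ for $\xi_1,\dots,\xi_n$ defines an algebra homomorphism $g\mapsto g(\zeta)$. This homomorphism fixes $R$ and preserves admissibility.

The first lemma reduces the top coefficient of a product to a determinant, provided that we know a common zero of the factors.

\begin{lemma}\label{lem:det}
Let $F_1,\dots,F_n\in E$ and $\zeta_1,\dots,\zeta_n\in R$ be admissible, and suppose that $F_v(\zeta)=0$ for all $v$. Let $J_{vu}\in R$ be the coefficient of $\xi_u$ in $F_v(\zeta+\xi)$. Then all $J_{vu}$ lie in $R_0$, and
\[
  \tp(F_1\cdots F_n)=\det J.
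\]
\end{lemma}
\begin{proof}
Since $F_v(\zeta+\xi)$ is admissible, we have $J_{vu}\in R_0$. The substitution $\xi\mapsto\zeta+\xi$ maps each $\xi_U$ to $\xi_U$ plus terms of lower degree in $\xi$. It therefore preserves top coefficients, and
\[
  \tp(F_1\cdots F_n)=\tp\big(F_1(\zeta+\xi)\cdots F_n(\zeta+\xi)\big).
\]
The part of $F_v(\zeta+\xi)$ of degree zero in $\xi$ is $F_v(\zeta)=0$. A term of degree $n$ in $\xi$ must thus take the linear part from each of the $n$ factors. As the $J_{vu}$ are central, the product of the linear parts is
\[
  \prod_{v\in N}\sum_{u\in N}J_{vu}\xi_u=(\det J)\,\xi_N. \qedhere
\]
\end{proof}

We now choose the factors. Fix pairwise distinct elements $\gamma_{v,j}\in\F$ for $v\in N$ and $0\le j\le k$, and let
\[
  \lambda_{v,j}=\sum_{i=1}^d\gamma_{v,j}^{\,i-1}\,\theta_i .
\]
For an entry $(v,P)$ with $P\ne\emptyset$, let $\beta_{v,P}=1$ in characteristic two, and $\beta_{v,P}=\lambda_{v,1}\cdots\lambda_{v,|P|-1}$ otherwise. In particular, $\beta_{v,P}=1$ whenever $|P|=1$. Given a vector $x\in\F^{\cP}$, define
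\begin{equation}\label{eq:factor}
  F_v=\lambda_{v,0}+x_{v,\emptyset}\,\xi_v
  +\sum_{\substack{P\neq\emptyset\\(v,P)\in\cP}}x_{v,P}\,\beta_{v,P}\prod_{u\in P}(\xi_v-\xi_u).
\end{equation}
Each $F_v$ is admissible: it has no constant term, and outside characteristic two the summand for $P$ has degree $2|P|-1$. Let $\Phi(x)\in\F$ be the sum, over $0\le j\le d$, of the coefficients of $\theta_1\cdots\theta_j$ in $\tp(F_1\cdots F_n)$.

A \emph{rooted $k$-branching} is a pair $(A,Q)$, where $A$ is a $k$-branching and $Q$ consists of exactly one source from each connected component of $A$. Every component of a polytree has a source, so every $k$-branching can be rooted.

\begin{lemma}\label{lem:generate}
There are constants $c_{A,Q}\ne0$ such that, for all $x$,
\begin{equation}\label{eq:phi}
  \Phi(x)=\sum_{(A,Q)}c_{A,Q}\prod_{v\in Q}x_{v,\emptyset}\prod_{v:\,A_v\ne\emptyset}x_{v,A_v},
\end{equation}
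where the sum ranges over the rooted $k$-branchings. Different pairs $(A,Q)$ have different monomials. Up to sign, each $c_{A,Q}$ is a Vandermonde determinant of at most $d$ of the elements $\gamma_{v,j}$.
\end{lemma}
\begin{proof}
Expand $F_1\cdots F_n$ by choosing one summand of \eqref{eq:factor} for each $v$. If $v$ chooses the summand for $P\ne\emptyset$, put $A_v=P$, and otherwise put $A_v=\emptyset$. Let $Q$ be the set of nodes that choose $x_{v,\emptyset}\xi_v$. This is a bijection between the choices and the pairs consisting of a graph $A$ and a set $Q$ of its sources. The variables $x$ contribute the monomial shown in \eqref{eq:phi}, and this monomial determines $(A,Q)$.

The chosen term contains the linear forms $\xi_v-\xi_u$ for $(u,v)\in A$ and $\xi_v$ for $v\in Q$. It can contribute to the top coefficient only if $|A|+|Q|=n$, so assume this. Consider the graph obtained from $A$ by adding a node $0$ and the arcs $(0,v)$ for $v\in Q$. The coefficient matrix of the $n$ forms is the incidence matrix of this graph without the column of node $0$. Its determinant is $\pm1$ if the arcs form an undirected spanning tree, and $0$ otherwise. Hence the product of the forms is $\pm\xi_N$ if $A$ is a polytree and $Q$ meets each component exactly once, and it is zero in all other cases.

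The remaining factors are of the form $\lambda_{v,j}$, with pairwise distinct index pairs. By \eqref{eq:count} and $|A|+|Q|=n$, exactly $\ex(A)$ sources lie outside $Q$, and each of them contributes one such factor. Outside characteristic two, the elements $\beta_{v,A_v}$ contribute another $\ex(A)$ factors. So the number $\ell$ of these factors is at most $d$ if and only if $\ex(A)\le k$. If $\ell>d$, their product is zero. If $\ell\le d$, it is homogeneous of degree $\ell$, and its coefficient at $\theta_1\cdots\theta_\ell$ is the Vandermonde determinant of $\ell$ distinct elements $\gamma_{v,j}$. This determinant is nonzero; for $\ell=0$ it is $1$.
\end{proof}

To evaluate $\Phi$ we need a common zero of the $F_v$. Write
\[
  F_v=\lambda_{v,0}+\sum_{u\in N}L_{vu}\xi_u+H_v,
\]
where $H_v$ collects the summands with $|P|\ge2$. The matrix $L=L(x)$ over $\F$ is given by
\begin{equation}\label{eq:L}
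  L_{vv}=x_{v,\emptyset}+\sum_{u\ne v}x_{v,\{u\}},\qquad L_{vu}=-x_{v,\{u\}}\quad(u\ne v),
\end{equation}
where $x_{v,\{u\}}=0$ if $(v,\{u\})$ is not listed.

\begin{lemma}\label{lem:evaluate}
If $L(x)$ is nonsingular, then $\Phi(x)$ can be computed with $2^kk^{O(1)}(m+n^3)$ field operations in characteristic two, and with $9^kk^{O(1)}(m+n^3)$ field operations otherwise.
\end{lemma}
\begin{proof}
For a vector $\zeta\in R^n$ of admissible elements, define
\[
  \Gamma(\zeta)=-L^{-1}\big(\lambda_{v,0}+H_v(\zeta)\big)_{v\in N}.
\]
This is again a vector of admissible elements of $R$, and the fixed points of $\Gamma$ are common zeros of the $F_v$.

Every summand of $H_v(\zeta)$ has at least two factors $\zeta_v-\zeta_u$, and these lie in $I$. Suppose that $\zeta\equiv\zeta'$ modulo $I^i$. Replacing the factors $\zeta_v-\zeta_u$ by $\zeta'_v-\zeta'_u$ one at a time changes the summand by an element of $I^{i+1}$ in each step. Hence $\Gamma(\zeta)\equiv\Gamma(\zeta')$ modulo $I^{i+1}$. Now let $\zeta^{(0)}=0$ and $\zeta^{(i+1)}=\Gamma(\zeta^{(i)})$. By induction, $\zeta^{(i+1)}\equiv\zeta^{(i)}$ modulo $I^{i+1}$. Since $I^{d+1}=0$, the vector $\zeta=\zeta^{(d)}$ is a fixed point. Once $L$ has been inverted, each of the $d$ iterations takes $O(km+n^2)$ operations in $R$.

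Next we compute the matrix $J$ of Lemma~\ref{lem:det}. For each entry $(v,P)$ with $P\neq\emptyset$ we need the part of
\[
  \beta_{v,P}\prod_{u\in P}\big((\zeta_v-\zeta_u)+(\xi_v-\xi_u)\big)
\]
that is linear in $\xi$. This is a sum of $|P|$ products with $O(k)$ factors each. So $J$ is obtained with $O(k^2m+n^2)$ operations in $R$.

If $|P|\ge2$, then each of these products has a factor in $I$. Thus $J\equiv L$ modulo $I$. We compute $\det J$ by Gaussian elimination in the commutative ring $R_0$. At every step the remaining matrix is nonsingular modulo $I$, so its first column contains a pivot $c(1-r)$ with $c\in\F\setminus\{0\}$ and $r\in I\cap R_0$. The inverse of this pivot is $c^{-1}(1+r+\dots+r^d)$. The elimination therefore takes $O(n^3)$ operations in $R$. By Lemma~\ref{lem:det}, $\Phi(x)$ is a sum of $d+1$ coefficients of $\det J$.

In total we have used $O(k^2m+n^3)$ operations in $R$. In characteristic two, multiplication in $R$ is subset convolution on a set of size $k$, which takes $O(k^22^k)$ field operations \citep{BHKK07}. Otherwise we multiply directly, by going through the $3^d=9^k$ pairs of disjoint monomials.
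\end{proof}

We can now describe the algorithm. Suppose that the gains are integers. Let $\F$ be a field of characteristic two with $|\F|>12n^2mW$ and $\log|\F|=O(\log(mW))$.

We first compute $\OPT$. As in other algebraic algorithms for weighted problems \citep{CGM92}, we record the gain in the exponent of an indeterminate $t$. For each entry, draw $\rho_{v,P}$ independently and uniformly from $\F\setminus\{0\}$. Substitute
\[
  x_{v,P}=\rho_{v,P}\,t^{w_v(P)}
\]
in \eqref{eq:phi}, and call the result $\varphi(t)$. By Lemma~\ref{lem:generate}, $\varphi$ has degree at most $\OPT\le nW$, and its coefficient at $t^{\OPT}$ is a nonzero polynomial of degree at most $n$ in the $\rho_{v,P}$. By the Schwartz--Zippel lemma \citep{Sch80,Zip79}, we have $\deg\varphi=\OPT$ except with probability at most $n/(|\F|-1)$.

Under the same substitution, $\det L$ is a polynomial in $t$ of degree at most $nW$. Nonempty parent sets have positive gain, so its constant term is $\prod_v\rho_{v,\emptyset}\ne0$. Among any $2nW+1$ values of $t$ there are thus $nW+1$ at which $L$ is nonsingular. We evaluate $\varphi$ at these values by Lemma~\ref{lem:evaluate}, and interpolate with a quasi-linear number of field operations \citep{GG13}. One such \emph{run} takes $\tilde O(2^kW(mn+n^4))$ time. With fresh random choices, we can equally perform a run on an instance from which some nonempty parent sets have been removed.

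It remains to find an optimal graph. Call an entry \emph{large} if $|P|\ge2$, and number the large entries $1,2,\dotsc$ We maintain a set $K$ of large entries and an integer $p$ such that
\begin{quote}
(i) some $k$-branching of gain $\OPT$ has all its large entries in $K\cup\{1,\dots,p\}$; and

(ii) every such $k$-branching uses all entries of $K$.
\end{quote}
Initially $K$ is empty and $p$ is the number of large entries. In each round we use binary search to find the least $q\in\{0,\dots,p\}$ for which (i) holds with $q$ in place of $p$. If $q=0$, we stop. Otherwise, by minimality, every optimal $k$-branching with large entries in $K\cup\{1,\dots,q\}$ uses entry $q$. Adding $q$ to $K$ and setting $p=q-1$ therefore preserves (i) and (ii).

A $k$-branching has at most $k$ large entries, so by (ii) there are at most $k+1$ rounds. When we stop, $K$ is exactly the set of large entries of some optimal $k$-branching. Let $S$ consist of the arcs $(u,v)$ with $(v,P)\in K$ and $u\in P$. Let $C$ consist of the arcs $(u,v)$ with $(v,\{u\})\in\cP$ and $S_v=\emptyset$, weighted by $w_v(\{u\})$. Every set $B$ allowed in Lemma~\ref{lem:complete} gives a polytree $S\cup B$ of excess $\ex(S)\le k$, and an optimal $k$-branching is among these. So one application of that lemma finishes the computation.

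The number of runs is at most $1+(k+1)\lceil\log_2(m+1)\rceil\le3nm$. All of them are correct except with probability at most $3n^2m/(|\F|-1)\le1/4$. Should an error lead to more than $k+1$ rounds or to an invalid graph, we return the empty graph. This proves our main result.

\begin{theorem}\label{thm:main}
For integer gains of at most $W$, a randomized algorithm finds an optimal $k$-branching with probability at least $3/4$ in $\tilde O(2^kW(mn+n^4))$ time.
\end{theorem}

The output is always a $k$-branching. Keeping the best of $r$ independent outputs thus lowers the failure probability to $4^{-r}$.

\section{Arbitrary scores}\label{sec:real}

The bound of Theorem~\ref{thm:main} depends on the magnitude of the scores. This section gives three ways to avoid that dependence. The first is rounding.

\begin{corollary}\label{cor:approx}
For rational scores encoded in binary and $0<\varepsilon\le1$, a $k$-branching of gain at least $\OPT-\varepsilon W\ge(1-\varepsilon)\OPT$ can be found with probability at least $3/4$, in time $2^k$ times a polynomial in $1/\varepsilon$ and the input size.
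\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:main} to the gains $\lfloor n\,w_v(P)/(\varepsilon W)\rfloor$, which are at most $n/\varepsilon$. In the original scale, rounding costs each of the $n$ nodes less than $\varepsilon W/n$.
\end{proof}

The second is exact and deterministic. It runs on a \emph{real RAM}, which adds, subtracts, multiplies, divides, and compares real numbers at unit cost; we use no floor function or other operation on them. We begin with the weight reduction of \citet{FT87}. They state it for rational input, so we repeat their argument for real input.

\begin{lemma}\label{lem:ft}
Given $w\in\mathbb{R}^m$ and $n\le m$, a real RAM can compute in $m^{O(1)}$ steps a vector $\bar w\in\mathbb{Z}^m$, with entries of $m^{O(1)}$ bits, such that $w\cdot z$ and $\bar w\cdot z$ have the same sign for all $z\in\mathbb{Z}^m$ with $\|z\|_1\le2n$.
\end{lemma}
\begin{proof}
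If $w=0$, return $0$. Otherwise scale $w$ so that $\|w\|_\infty=1$. Put $\eta=1/(8n)$ and $b=2^{m^2}\eta^{-m}$. By bisection, find a rational vector $r$ of polynomial bit length with $\|r-w\|_\infty\le\eta/b$. The simultaneous approximation algorithm of \citet{LLL82} finds in polynomial time an integer $1\le q\le b$ and a vector $p\in\mathbb{Z}^m$ with $\|qr-p\|_\infty\le\eta$.

Let $w'=qw-p$, so that $\|w'\|_\infty\le2\eta$. If $w_i\in\{0,1,-1\}$, then $w'_i$ is an integer and hence zero. Thus $w'$ has smaller support than $w$. Compute $\bar w'$ for $w'$ recursively, and return
\[
  \bar w=(2n\|\bar w'\|_\infty+1)\,p+\bar w'.
\]
For each $z$ as in the statement we have $|w'\cdot z|\le1/2$. So if $p\cdot z\ne0$, then both $w\cdot z$ and $\bar w\cdot z$ have the sign of $p\cdot z$. Otherwise both have the sign of $w'\cdot z$. There are at most $m$ levels of recursion, and each adds $O(\log b)$ bits.
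\end{proof}

\begin{theorem}\label{thm:real}
For arbitrary real scores, the $k$-branching problem can be solved deterministically in $9^km^{O(1)}$ steps on a real RAM.
\end{theorem}
\begin{proof}
Number the entries $1,\dots,m$ and apply Lemma~\ref{lem:ft} to the vector of their gains. A graph uses exactly $n$ entries, so $w$ and $\bar w$ have the same optimal $k$-branchings. Taking unit vectors for $z$ shows that $\bar w$ is zero on the empty parent sets and positive on the others.

We work over $\F=\mathbb{Q}$ and let the $\gamma_{v,j}$ be the integers $1,\dots,n(k+1)$. By Lemma~\ref{lem:generate}, the coefficients $c_{A,Q}$ are nonzero integers of absolute value at most $c=(n(k+1))^{d^2}$. Put
\[
  t=4c+1,\qquad e_i=2^m\bar w_i+2^{i-1},\qquad x_i=t^{e_i}\quad(1\le i\le m).
\]
Repeated squaring computes $x$ in $m^{O(1)}$ steps. All $x_i$ are positive, so the matrix \eqref{eq:L} is strictly diagonally dominant and hence nonsingular. Lemma~\ref{lem:evaluate} now computes $\Phi(x)$.

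By \eqref{eq:phi}, we have $\Phi(x)=\sum c_{A,Q}\,t^{e(A,Q)}$. Here $e(A,Q)$ is $2^m\bar w(A)$ plus a number below $2^m$ whose binary digits indicate the variables in the monomial of $(A,Q)$. These exponents are pairwise distinct. The largest one, $\Delta$, belongs to an optimal $k$-branching, which can be read off from its last $m$ binary digits.

The terms with smaller exponents have total absolute value less than $c\,t^\Delta/(t-1)=t^\Delta/4$. Therefore
\[
  \tfrac34\,t^\Delta\le|\Phi(x)|\le\big(c+\tfrac14\big)t^\Delta=\tfrac14\,t^{\Delta+1}.
\]
So $\Delta$ is the largest integer with $t^\Delta\le2|\Phi(x)|$. It has $m^{O(1)}$ binary digits, and we determine them one by one from the top, again using repeated squaring.
\end{proof}

The third bound is not a fixed-parameter bound, but it needs no randomness, rounding, or long numbers. \citet{GKLOS12} guess both the deleted arcs and the remaining parent of each of their heads. The second guess can be left to the matroid intersection.

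\begin{theorem}\label{thm:xp}
For arbitrary scores and fixed $k$, the $k$-branching problem reduces to $O(n^{2k})$ weighted matroid intersection problems, and can thus be solved deterministically in $O(n^{2k+4})$ time.
\end{theorem}
\begin{proof}
Allow unlisted parent sets and give them gain $0$. This does not change the optimum, as they can be replaced by the empty set at the end. The $k$-branchings are now exactly the polytrees $D\cup B$ such that $|D|\le k$, the set $B$ is disjoint from $D$, and no two arcs of $B$ have the same head. For such a pair,
\[
  w(D\cup B)=w(D)+\sum_{(u,v)\in B}\big(w_v(D_v\cup\{u\})-w_v(D_v)\big).
\]
For each of the $O(n^{2k})$ polytrees $D$ with at most $k$ arcs, Lemma~\ref{lem:complete} with $S=D$ finds the best $B$.
\end{proof}

\section{Hardness results}

We first consider the base of the exponential in Theorem~\ref{thm:main}. The Set Cover Conjecture \citep{Cyg16} asserts that no base $c<2$ allows Set Cover on $h$ elements to be solved in $O(c^h)$ time for every fixed bound on the set size. \citet{HSS26} related it to polytree learning with the parameter $n$. Their device of a common parent also works for the parameter $k$. The resulting statement is a reduction and does not assume the conjecture.

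\begin{theorem}\label{thm:cover}
Suppose that the $k$-branching problem with integer gains can be solved in randomized time $c^k(mW)^{O(1)}$. Then, for every fixed $s$, Set Cover with $h$ elements and sets of size at most $s$ can be solved in randomized time $c^hh^{O(1)}$.
\end{theorem}
\begin{proof}
Take a node for each element and one further node $r$. For each nonempty subset $T$ of an input set, add a node whose only nonempty parent set is $T\cup\{r\}$, with gain $(h+1)|T|-1$. Put $k=h$.

A choice of parent sets gives a polytree if and only if the chosen sets $T$ are pairwise disjoint. Its excess is then $\sum|T|\le k$. If $j$ chosen sets cover all elements, the gain is $(h+1)h-j\ge h^2$. If they miss an element, the gain is less than $h^2$. Every cover can be made disjoint by passing to subsets, so $\OPT$ determines the size of a smallest cover.
\end{proof}

We turn to node deletions. Following \citet{GKLOS12}, a \emph{$k$-node branching} is a polytree that becomes a branching after the deletion of at most $k$ nodes. The \emph{$k$-node branching problem} asks for one of maximum score.

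\begin{theorem}\label{thm:node}
The $1$-node branching problem is NP-hard, even if all potential parent sets have size at most two and the gains are integers of at most $n$.
\end{theorem}
\begin{proof}
We reduce from \textsc{3-Dimensional Matching}, which is NP-complete \citep{GJ79}. An instance consists of disjoint sets $X,Y,Z$ of size $q$ and a set of $t\ge q$ triples from $X\times Y\times Z$. The question is whether some $q$ of the triples cover all elements.

The nodes are the elements of $X\cup Y\cup Z$, a node $r$, and two nodes $u_\tau,v_\tau$ for each triple $\tau$. Let $M=t+1$. Besides the empty parent sets, we list four entries for each triple $\tau=(a,b,c)$, with gains
\[
  w_{v_\tau}(\{a\})=M,\qquad w_{v_\tau}(\{r,u_\tau\})=M+1,\qquad
  w_b(\{r,v_\tau\})=w_c(\{r,u_\tau\})=M.
\]
Deleting $r$ leaves every node with at most one parent. So every polytree of this instance is a $1$-node branching.

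\emph{Claim: Some $q$ triples cover all elements if and only if there is a polytree of gain at least $M(t+2q)+t-q$.}

$(\Rightarrow)$: For each triple $\tau=(a,b,c)$ of the cover, give $v_\tau$, $b$, and $c$ the parent sets $\{a\}$, $\{r,v_\tau\}$, and $\{r,u_\tau\}$, respectively. For each other triple, give $v_\tau$ the parent set $\{r,u_\tau\}$. The gain is as required. After deleting $r$, the components are paths of the forms $a\to v_\tau\to b$, $u_\tau\to c$, and $u_\tau\to v_\tau$. Each contains exactly one neighbor of $r$, so the graph is a polytree.

$(\Leftarrow)$: Only the $t+2q$ nodes in $Y\cup Z$ or of the form $v_\tau$ can have parents. If one of them had none, the gain would be at most $M(t+2q-1)+t<M(t+2q)$. So all of them have parents. Call $\tau=(a,b,c)$ \emph{open} if $v_\tau$ has the parent set $\{a\}$. By the bound on the gain, at most $q$ triples are open.

The parent set of each node of $Y\cup Z$ selects a triple containing that node. If $b\in Y$ selects $\tau$, then $\tau$ is open, since otherwise $(r,v_\tau,b)$ is a cycle. If $c\in Z$ selects $\tau$, then $\tau$ is open, since otherwise $(r,v_\tau,u_\tau,c)$ is a cycle. Hence exactly $q$ triples are open, they cover $Y$ and $Z$, and each is selected by its element of $Y$. If two open triples $\tau=(a,b,c)$ and $\tau'=(a,b',c')$ shared an element of $X$, then $(r,b,v_\tau,a,v_{\tau'},b')$ would be a cycle. So the open triples cover $X$ as well.
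\end{proof}

\section{Concluding remarks}

The extra arcs of a $k$-branching need not be guessed. Each of them is balanced by one source beyond the first in its component, and an algebra with $O(k)$ generators suffices to keep track of these sources. A determinant then accounts for the rest of the graph.

The main question that we leave open concerns long scores. Is there an exact fixed-parameter algorithm whose number of bit operations is polynomial in the length of the scores? Theorem~\ref{thm:real} is some evidence in favor: a W[1]-hardness proof for this version would give a fixed-parameter algorithm for Clique on a real RAM. We also do not know whether Theorem~\ref{thm:main} can be derandomized.

Finally, our encoding uses that undirected cycles correspond to linear dependencies. It does not apply to general acyclic graphs that are $k$ arcs away from a branching. Can an optimal graph of that kind be found in fixed-parameter time?

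\end{document}
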